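\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Am}{\mathcal{A}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\Dm}{\mathcal{D}}
\newcommand{\Em}{\mathcal{E}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nm}{\mathcal{N}}
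\newcommand{\Om}{\mathcal{O}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\Vm}{\mathcal{V}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Picard number of Fano varieties of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $d$-dimensional $\Q$-factorial Gorenstein Fano variety
with log terminal singularities has Picard number at most $4d$ if a
connected reductive group acts on it with complexity one. In
particular, the bound $9d/2$, which is expected for all Fano
manifolds, holds for those admitting such an action. The proof uses a
family of polytopes indexed by the points of the projective line.
\end{abstract}

\maketitle

\section{Introduction}

A Gorenstein Fano variety is a normal complex projective variety $X$
such that $-K_X$ is an ample Cartier divisor. The smooth ones of a
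given dimension $d$ form a bounded family (see \cite{KMM}), so their
Picard number $\rho_X$ is bounded in terms of $d$. The bound is
expected to be linear, namely
\begin{equation}\label{eq:debarre}
  \rho_X \le \tfrac{9}{2}\,d,
\end{equation}
which is attained by products of del Pezzo surfaces of degree one (see
\cite{Deb}, \cite[Remark~9]{Cas23}). This is known for $d \le 4$, the
case $d=4$ being due to Casagrande (see \cite{Cas24}). The recent
proof of the generalized Mukai conjecture in \cite{OAI} gives
$\rho_X \le d$ if the pseudo-index is at least $2$, but that
conjecture says nothing if the pseudo-index is $1$.

More is known in the presence of a large group action. Let $G$ be a
connected reductive group acting on $X$, and let $B \subseteq G$ be a
Borel subgroup. The \emph{complexity} of $X$ is the codimension of a
general $B$-orbit. For $\Q$-factorial Gorenstein Fano varieties of
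complexity zero one has $\rho_X \le 2d$. This was shown by Casagrande
for toric varieties in \cite{Cas06}, by Pasquier for horospherical
varieties in \cite{Pas}, and by Gagliardi and Hofscheier in general in
\cite{GH}. For toric varieties, He and Nill have removed the
assumption of $\Q$-factoriality in \cite{HN}. In complexity one there
are classification results for torus actions and small Picard number
(see, for instance, \cite{FHN}), but we know of no linear bound in the
literature. In this paper, we prove such a bound for arbitrary $G$.

We denote by $\Lambda$ the lattice of weights of the
$B$-semi-invariant rational functions on $X$. Its rank $r$ is called
the \emph{rank} of $X$. We set $\eps = 1$ if $G$ has a dense orbit in
$X$, and $\eps = 0$ otherwise.

\begin{theorem}\label{th:main}
  Let $X$ be a $\Q$-factorial Gorenstein Fano variety of dimension $d$
  with log terminal singularities, on which a connected reductive
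  group acts with complexity one and rank $r$. Then we have
  \[
    \rho_X \le 2(d+r+1+\eps) \le 4d.
  \]
\end{theorem}

Together with the result of \cite{GH}, we obtain the following.

\begin{cor}
  The inequality \eqref{eq:debarre} holds, and is strict, for every
  Fano manifold of positive dimension admitting an action of a
  connected reductive group of complexity at most one.
\end{cor}

\begin{remark}
  Our method does not give \eqref{eq:debarre} for arbitrary Fano
  manifolds, and we do not claim that the constant $4$ is optimal. It
  cannot be replaced by a constant less than $2$: a product of del
  Pezzo surfaces of degree six has $\rho_X = 2d$, and it has
  complexity one under a subtorus of codimension one.
\end{remark}

Let us describe the proof. The $B$-invariant rational functions define
a pencil $(F_p)_{p \in \Pb^1}$ on $X$, and one has to count the
$G$-stable prime divisors, other than the general members of this
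pencil. To every $p$ we attach a polytope $\Pi_p$. Some of its
vertices come from closed orbits; as in \cite{GH}, we call them
supported. At these vertices one can use the counting argument of
\cite{Cas06}, which rests on \cite[Lemma~5.5]{Nil}, in the form given
to it in \cite{Obr}. This bounds the number of $G$-stable components
of one member of the pencil, and under an additional assumption of two
members.

The number of reducible members, however, is not bounded in advance,
and no single $\Pi_p$ sees all of them. The main new step is
Proposition~\ref{prop:sum}, which allows us to add valuations
belonging to different members of the pencil, even if most of them are
not $G$-invariant. It yields one inequality for all members at once.

\subsection*{List of general notation}
\begin{itemize}
\item $T \subseteq B$ is a maximal torus, $U \subseteq B$ the
  unipotent radical, and $S$ the set of simple roots.
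\item For $\alpha \in S$, $P_\alpha \supseteq B$ is the corresponding
  minimal parabolic subgroup and $\xi_\alpha \in \Lie G$ is a root
  vector of weight $-\alpha$.
\item $\langle Gf \rangle$ is the $G$-module generated by a vector $f$.
\item $\ord_D$ is the order of a function or section along a prime
  divisor $D$, and also the coefficient of $D$ in a $\Q$-divisor.
\end{itemize}

\section{Notation and generalities}

Throughout, $X$ is as in Theorem~\ref{th:main}. We use \cite{Tim} as a
general reference. Passing to a finite cover, we assume that $G$ is
the product of a simply connected semisimple group and a torus. Then
every invertible sheaf on a normal $G$-variety can be $G$-linearized
(see \cite{KKLV}).

\subsection*{The pencil}
As $X$ is rationally connected (see \cite{Zha}), we have
$\C(X)^B = \C(t) = \C(\Pb^1)$. Let $\Gamma$ be the group of nonzero
$B$-semi-invariant rational functions modulo constants. There is an
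exact sequence
\[
  1 \to \C(t)^*/\C^* \to \Gamma \to \Lambda \to 0 .
\]
We write $\Gamma_\Q = \Gamma \otimes \Q$ additively. A rational
function is $B$-semi-invariant if and only if its divisor is
$B$-stable.

Let $\Dm$ be the set of $B$-stable prime divisors. Its elements which
are not $G$-stable are called \emph{colors}. We call $D \in \Dm$
\emph{horizontal} if $\ord_D$ is trivial on $\C(t)$. Otherwise, $D$ is
\emph{vertical}, and $\ord_D$ restricts to $h_D \ord_p$ for some
$p \in \Pb^1$ and some integer $h_D \ge 1$. Accordingly, $\Dm$ is the
disjoint union of $\Dm_\hor$ and of finite sets $\Dm_p$. We set
\[
  F_p = \sum_{D \in \Dm_p} h_D D, \qquad
  \mu_p = \max_{D \in \Dm_p} h_D ,
\]
and call the $F_p$ the \emph{fibers}. We have
$\Div f = \sum_p \ord_p(f) F_p$ for $f \in \C(t)^*$. We denote by
$N_\hor$ (resp.~$N_p$) the number of $G$-stable elements of $\Dm_\hor$
(resp.~$\Dm_p$).

The set $\Dm_\hor$ is finite by Rosenlicht's theorem. As $\C(t)$ is
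algebraically closed in $\C(X)$, there is a finite set
$I \subseteq \Pb^1$ containing $\infty$ such that $F_p$ is a reduced
prime divisor for $p \notin I$. We set
$\Dm_I = \Dm_\hor \cup \bigcup_{p \in I} \Dm_p$. Every divisor is
linearly equivalent to a $B$-stable one, so $\Dm_I$ generates
$\Cl(X)$. The elements of $\Gamma$ with divisor supported on $\Dm_I$
form a lattice of rank $r+|I|-1$. Since $X$ is $\Q$-factorial, we
obtain
\begin{equation}\label{eq:rho}
  \rho_X = |\Dm_\hor| + \sum_{p \in \Pb^1} (|\Dm_p|-1) + 1 - r .
\end{equation}

\subsection*{The local structure}
Let $P \supseteq B$ be the common stabilizer of the colors, $P_u$ its
unipotent radical, and $L \supseteq T$ its Levi subgroup. Choose an
effective Cartier divisor consisting of colors whose stabilizer is
$P$, and let $X_0$ be its complement. By the local structure theorem
(see \cite[Theorem~2.3 and Proposition~2.4]{Kno94}), we have
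$X_0 \cong P_u \times Z$ for an $L$-stable subvariety $Z$ on which
$[L,L]$ acts trivially. In particular, $\C(Z) = \C(X)^U$, the lattice
$\Lambda$ is orthogonal to the roots of $L$, and
\[
  \dim Z = r+1, \qquad \dim P_u = d-r-1 .
\]
Every $G$-stable prime divisor meets $X_0$.

\subsection*{The ring of sections}
We linearize the sheaves $\Om_X(D)$ for $D \in \Dm_I$ on the smooth
locus of $X$ and obtain the graded $G$-algebra
\[
  \Rm = \bigoplus_{a \in \Z\Dm_I} H^0(X, \Om_X(a)) .
\]
The variety $\Spec \Rm$ is a homogeneous fiber bundle over a torus,
whose fiber is the spectrum of the Cox ring of $X$. The Cox ring of a
log terminal Fano variety is finitely generated (see \cite{BCHM}) and
has log terminal singularities (see \cite{GOST}, \cite{Bra}). Hence
$\Rm$ is a finitely generated normal domain with rational
singularities.

By an \emph{eigensection} we mean a nonzero homogeneous
$B$-eigenvector in $\Rm$. The divisors of zeros of the eigensections
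are exactly the effective $B$-stable divisors. For $D \in \Dm$ we fix
an eigensection $x_D$ with divisor $D$. We will use the following
result.

\begin{theorem}[{\cite{Pop}, see also \cite[Appendix~D]{Tim}}]
  \label{th:U}
  A rational $G$-algebra $A$ is a finitely generated normal domain if
  and only if $A^U$ is one. If, moreover, $A$ has rational
  singularities, then so has $A^U$.
\end{theorem}

\section{Colors and the anticanonical divisor}

We say that $\alpha \in S$ \emph{moves} $D \in \Dm$ if $D$ is not
$P_\alpha$-stable. Every color is moved by some simple root, and this
is a root of $P_u$.

\begin{definition}
  We call $\alpha \in S$ \emph{active} if the rational function
  $w_\alpha = \xi_\alpha t$ is nonzero.
\end{definition}

The subfields $\C(X)^{P_\alpha}$ and $\C(X)^G$ of $\C(t)$ are
algebraically closed in $\C(X)$. Hence $\alpha$ is active if and only
if $P_\alpha$ has a dense orbit, and active roots exist if and only if
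$\eps = 1$.

Let $\alpha$ be active. Then $w_\alpha$ is $B$-semi-invariant of
weight $-\alpha$. We have
$w_\alpha = \xi_\alpha(t-p) = -t^2 \xi_\alpha(1/t)$, and the vector
field $\xi_\alpha$ is tangent to $D \in \Dm$ if and only if $\alpha$
does not move $D$. It follows that
$W_\alpha = \Div w_\alpha + 2F_\infty$ is effective, and for vertical
$D$ we have
\begin{equation}\label{eq:W}
  \ord_D W_\alpha = h_D - 1 \ \text{ if $\alpha$ moves $D$,} \qquad
  \ord_D W_\alpha \ge h_D \ \text{ otherwise.}
\end{equation}

\begin{example}
  Let $G = \mathrm{SL}_2$ act by left multiplication on the
  projectivization of the space of $2 \times 2$ matrices. Then $t$ is
  the ratio of the entries in the bottom row, and the simple root is
  active. The fibers are planes, all of which are colors. The closed
  orbits are the lines of matrices with a given kernel. Blowing up one
  of them adds a $G$-stable component to one fiber.
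\end{example}

The first two parts of the next lemma are standard (compare
\cite{Kno95}).

\begin{lemma}\label{le:colors}
  Let $\beta \in S$.
  \begin{enumerate}
  \item If $\beta$ is not active, it moves at most two colors, and
    these are horizontal.
  \item If $\beta$ is active, it moves exactly one component of every
    fiber and no horizontal color.
  \item If $\beta$ and $\alpha \ne \beta$ are active, then at most
    $2 - \langle \beta^\vee, \alpha \rangle$ colors are moved by
    $\beta$ but not by $\alpha$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $H \subseteq P_\beta$ be the stabilizer of a general point $x$.
  The $B$-orbits in $P_\beta x$ correspond to the $H$-orbits in the
  projective line $B \backslash P_\beta$.

  (1) The fibers are $P_\beta$-stable, and so are their components.
  The orbit $Bx$ is dense in $P_\beta x$. Hence $H$ has a dense orbit
  in $B \backslash P_\beta$, whose complement has at most two points.
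  Every color moved by $\beta$ meets $P_\beta x \setminus Bx$ in a
  point lying on no other horizontal color.

  (2) Now $P_\beta x$ is open, and $H$ acts on $B \backslash P_\beta$
  through a finite group, of order $e$ say. The quotient map is
  $t \colon B \backslash P_\beta \to \Pb^1$. The colors moved by
  $\beta$ are the closures of the $B$-orbits in $P_\beta x$, and there
  is one of these for every point of $\Pb^1$.

  (3) Pull back divisors along $P_\beta \to P_\beta x$ and regard them
  as divisors on $B \backslash P_\beta$. Then every fiber has degree
  $e$, and $\Div w_\alpha$ has degree
  $-\langle \beta^\vee, \alpha \rangle \ge 0$. By \eqref{eq:W}, each
  color in question contributes at least $e$ to the degree
  $2e - \langle \beta^\vee, \alpha \rangle$ of $W_\alpha$.
\end{proof}

If $\eps = 1$, we fix an active root $\alpha_0$ from now on.

\begin{cor}\label{cor:rho}
  We have $\eps \le d-r-1$ and
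  \[
    \rho_X \le N_\hor + \sum_{p \in \Pb^1} (N_p + \eps - 1) + 1 - r
    + 2(d-r-1-\eps).
  \]
\end{cor}
\begin{proof}
  If $\eps = 0$, there are at most $2 \dim P_u$ colors. Let
  $\eps = 1$. Then $\alpha_0$ is a root of $P_u$, and the number of
  colors not moved by $\alpha_0$ is at most
  $\sum_\beta (2 - \langle \beta^\vee, \alpha_0 \rangle)$, where
  $\beta$ runs through the other simple roots of $P_u$. The
  $\alpha_0 + j\beta$ with
  $1 \le j \le -\langle \beta^\vee, \alpha_0 \rangle$ are further
  roots of $P_u$, so this sum is at most $2(\dim P_u - 1)$. In both
  cases, the claim follows from \eqref{eq:rho}.
\end{proof}

We now describe the anticanonical class by means of vector fields, as
Brion did for spherical varieties in \cite{Bri}. For torus actions the
formula is contained in \cite{PS}.

\begin{prop}\label{prop:K}
  There is an anticanonical divisor of the form
  \[
    \Delta_X = \sum_{D \in \Dm_\hor} m_D D
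    + \sum_{D \text{ vertical}} (1-h_D) D + 2F_\infty ,
  \]
  where $m_D \ge 0$, and $m_D = 1$ if $D$ is $G$-stable.
\end{prop}
\begin{proof}
  Choose $f_1, \ldots, f_r \in \Gamma$ whose weights form a basis of
  $\Lambda$, and an invariant volume form $\omega_u$ on $P_u$. On
  $X_0 \cong P_u \times Z$ we have the rational form
  \[
    \omega = \omega_u \wedge \frac{df_1}{f_1} \wedge \ldots \wedge
    \frac{df_r}{f_r} \wedge dt .
  \]
  The dual section $\sigma$ of the anticanonical sheaf is
  $B$-semi-invariant, and its weight $\kappa$ is the sum of the roots
  of $P_u$. We show that $\Delta_X = \Div \sigma$ has the stated form.

  Let $D$ be $G$-stable. Let $t'$ be $t$, $t-p$, or $1/t$ according to
  whether $D$ is horizontal, lies in $\Dm_p$ with $p \ne \infty$, or
  lies in $\Dm_\infty$. Consider the lattice generated by
  $f_1, \ldots, f_r, t'$. The kernel of $\ord_D$ in this lattice has a
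  basis consisting of functions with linearly independent weights
  and, if $D$ is horizontal, the function $t$. This basis restricts to
  algebraically independent functions on $D \cap Z$. Hence the kernel
  has rank $r$, and the form obtained from $\omega$ by replacing $dt$
  with $dt'/t'$ has a simple pole along $D$. This gives the
  coefficient of $D$.

  Let $\xi$ be the exterior product of the vector fields given by a
  basis of $\Lie P_u$ and by $r$ elements of $\Lie T$ dual to the
  weights of the $f_i$. There is a constant $c \ne 0$ such that
  $\xi \wedge \zeta = c\,\zeta(t)\,\sigma$ for every rational vector
  field $\zeta$. If $D$ is horizontal, we may choose $\zeta$ regular
  along $D$ with $\ord_D \zeta(t) = 0$. Therefore $m_D \ge 0$.

  Finally, let $D$ be a vertical color. It is moved by an active root
  $\alpha$. The global section
  $\xi \wedge \xi_\alpha = c\,w_\alpha \sigma$ is a highest weight
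  vector of weight $\kappa - \alpha$. As $\alpha \in \Lambda$ is
  orthogonal to the roots of $L$, we have
  $\langle \alpha^\vee, \kappa \rangle = 2$. Hence this section is
  $P_\alpha$-semi-invariant and does not vanish along $D$. The
  coefficient of $D$ now follows from \eqref{eq:W}.
\end{proof}

The next result is a form of the platonic condition, which is well
known for torus actions (see \cite{ABHW}).

\begin{prop}\label{prop:plat}
  We have $\delta_0 := 2 - \sum_p (1 - 1/\mu_p) \ge 0$.
\end{prop}
\begin{proof}
  For $p \in I$ choose $D_p \in \Dm_p$ of multiplicity $\mu_p$. In
  $\Rm^U$ we invert $x_D$ for all other $D \in \Dm_I$. The resulting
  ring is graded by $\Z\Dm_I \times \Lambda$, where a section of
  $\Om_X(a)$ is regarded as a rational function. It has rational
  singularities by Theorem~\ref{th:U}. The sum of its components whose
  degree is a multiple of
  $(\sum_{p \in I} (\mu_p - 1) D_p - 2\mu_\infty D_\infty, 0)$ is
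  \[
    \bigoplus_{j \in \Z} H^0(\Pb^1, \Om(\lfloor jQ \rfloor)), \qquad
    Q = \sum_{p \in I} (1 - 1/\mu_p)[p] - 2[\infty].
  \]
  As a direct summand, this ring has rational singularities as well
  (see \cite{Bou}). If $\deg Q = -\delta_0$ were positive, this would
  imply $H^1(\Pb^1, \Om(\lfloor jQ \rfloor)) = 0$ for all $j \ge 0$
  (see \cite{Wat}), which is false for $j = 1$.
\end{proof}

\section{Tails}

The following notions come from the theory of invariant valuations
(see \cite{LV}, \cite{Kno93}, \cite[Section~20]{Tim}). We will only
need their formal properties.

\begin{definition}
  Let $f_1, f_2$ be eigensections, and let $f$ be an eigensection in
  the product $\langle Gf_1 \rangle \langle Gf_2 \rangle$. Then
  $\tau = f/(f_1f_2) \in \Gamma$ is called a \emph{tail}.
\end{definition}

The weight of a tail is $-\gamma$ where $\gamma$ is a sum of simple
roots. These $\gamma$ generate a finitely generated monoid (see
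\cite[Proposition~2.13]{AB}), hence a strictly convex polyhedral cone
$C \subseteq \Lambda_\Q$.

Let $\Nm_p$ be the space of linear forms $v$ on $\Gamma_\Q$ whose
restriction to $\C(t)^*$ is $h(v) \ord_p$ for some $h(v) \in \Q$. It
has dimension $r+1$ and contains $\Nm = \Hom(\Lambda, \Q)$ as the
hyperplane $h = 0$. We define the convex cones
\[
  \Vm_p = \{ v \in \Nm_p : h(v) \ge 0 \text{ and } v(\tau) \ge 0
  \text{ for every tail } \tau \}, \qquad \Vm = \Vm_p \cap \Nm .
\]
The cone $\Vm$ does not depend on $p$. If
$E \in \Dm_\hor \cup \Dm_p$ is $G$-stable, then $\ord_E \in \Vm_p$.

\begin{lemma}\label{le:solid}
  The cones $\Vm \subseteq \Nm$ and $\Vm_p \subseteq \Nm_p$ are
  full-dimensional.
\end{lemma}
\begin{proof}
  The cone $\Vm$ is dual to $-C$. Let $D \in \Dm_p$, and let
  $f/(f_1f_2)$ be a tail of weight $-\gamma$, where $\gamma$ has
  height $k$. Then $f$ is a linear combination of products obtained by
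  applying altogether $k$ operators $\xi_\alpha$ to $f_1$ and $f_2$.
  Each of them lowers the order along $D$ by at most one. Hence
  $\ord_D + \eta \in \Vm_p$, where $\eta \in \Nm$ is the restriction
  of a linear form with value $-1$ on every simple root.
\end{proof}

\begin{prop}\label{prop:sum}
  For every $p \in \Pb^1$ let $v_p = v'_p + v''_p$, where
  $v'_p \in \Vm_p$ and $v''_p$ is a nonnegative combination of the
  $\ord_D$ with $D \in \Dm_p$. Assume that $h(v_p) = 1$ for all $p$,
  that $v'_p = 0$ for almost all $p$, and that
  $\sum_p h(v'_p) \ge 2$. Then $v = \sum_p v_p$ lies in $\Vm$.
\end{prop}
\begin{proof}
  The sum is finite on every element of $\Gamma$ and vanishes on
  $\C(t)^*$, so $v \in \Nm$. We have to show $v \le 0$ on every
  extremal ray $\mathfrak{r}$ of $C$.

  Let $f_\infty$ and $f_p$ for $p \ne \infty$ be the eigensections of
  degree $F_\infty$ given by the functions $1$ and $t-p$. For
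  $\alpha \in S$ we have
  \begin{equation}\label{eq:wronskian}
    f_\infty \cdot \xi_\alpha f_p - f_p \cdot \xi_\alpha f_\infty
    = w_\alpha f_\infty^2 .
  \end{equation}
  If $\alpha$ is active, $w_\alpha/(t-p)$ is therefore a tail, and
  $\alpha \in C$.

  First assume that $\mathfrak{r}$ contains an active root $\alpha$.
  The tails just found give $v'_p(w_\alpha) \ge h(v'_p)$ for
  $p \ne \infty$ and $v'_\infty(w_\alpha) \ge -h(v'_\infty)$. As
  $W_\alpha$ is effective, we have $v''_p(w_\alpha) \ge 0$ for
  $p \ne \infty$ and $v''_\infty(w_\alpha) \ge -2h(v''_\infty)$. Hence
  \[
    -v(\alpha) = v(w_\alpha) \ge \sum_p h(v'_p) - 2 \ge 0 .
  \]

  Now assume that $\mathfrak{r}$ contains no active root. Choose a
  tail $\tau = f/(f_1f_2)$ of weight $-\gamma$ with
  $0 \ne \gamma \in \mathfrak{r}$. Since $v'_p(\tau) \ge 0$, it
  suffices to show $\ord_D \tau \ge 0$ for every vertical $D$.

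  Choose an integral linear form $\eta$ on the weight lattice of $T$
  which vanishes on $\mathfrak{r}$ and is positive on
  $C \setminus \mathfrak{r}$. We filter $\Rm$ by the value of $\eta$
  on highest weights and denote the associated graded algebra by
  $\Rm'$. It equals $\Rm$ as a $G$-module, but in the product of the
  isotypic components of highest weights $\lambda_1$ and $\lambda_2$
  only the components of highest weight in
  $\lambda_1 + \lambda_2 - \mathfrak{r}$ are retained. We have
  $(\Rm')^U = \Rm^U$ as algebras, so $\Rm'$ is a finitely generated
  normal domain by Theorem~\ref{th:U}. In $\Rm'$ we still have
  $f \in \langle Gf_1 \rangle \langle Gf_2 \rangle$, whereas the
  left-hand side of \eqref{eq:wronskian} vanishes for every
  $\alpha \in S$. Therefore $t$ is a $G$-invariant rational function
  on $\Spec \Rm'$.

  Let $D \in \Dm_p$. Among the minimal primes of $x_D \Rm'$ there is
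  one, say $\pf$, which contains no eigensection $y$ with
  $\ord_D y = 0$. Otherwise, by normality, a product of such
  eigensections would be divisible by $x_D$ in $\Rm'$, hence in
  $\Rm^U$, which is absurd. Every eigensection is of the form
  $x_D^k y$ with $\ord_D y = 0$, so on eigensections $\ord_\pf$ is a
  fixed positive multiple of $\ord_D$. In particular, $\pf$ defines a
  component of the divisor of zeros of $t-p$ (of $1/t$ if
  $p = \infty$). As this function is $G$-invariant and $G$ is
  connected, $\ord_\pf$ is $G$-invariant. It follows that
  $\ord_\pf f \ge \ord_\pf f_1 + \ord_\pf f_2$, which means
  $\ord_D \tau \ge 0$.
\end{proof}

\section{Supported vertices}

Let $\Am$ be the set of effective $B$-stable $\Q$-divisors which are
$\Q$-linearly equivalent to $-K_X$. Writing its elements as
$\Delta_X + \Div f$, we identify $\Am$ with a convex subset of
$\Gamma_\Q$. The dual space $\Mm_p$ of $\Nm_p$ is a quotient of
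$\Gamma_\Q$. We denote by
\[
  \Pi_p \subseteq \Mm_p \quad \text{and} \quad \Pi \subseteq \Lambda_\Q
\]
the images of $\Am$, and call the image of a point in $\Pi$ its
\emph{weight}. Both are polytopes, since they are already the images
of the elements of $\Am$ supported on $\Dm_\hor$ and finitely many
suitable fibers.

A combination $\sum c_D \ord_D$ is always evaluated on $\Am$ by taking
coefficients. This differs from the corresponding linear form on
$\Gamma_\Q$ by a constant. If that linear form lies in $\Nm_p$
(resp.~$\Nm$), we obtain an affine function on $\Pi_p$ (resp.~$\Pi$).

For $u \in \Pi$, the elements of $\Am$ of weight $u$ are the divisors
\[
  \Delta(u) + \sum_p a_p F_p \quad \text{with } a_p \ge 0
  \text{ and } \sum_p a_p = \delta(u),
\]
where $\delta(u) \ge 0$, and $\Delta(u)$ is an effective divisor which
omits at least one component of every fiber. We set
$o_D(u) = \ord_D \Delta(u)$. The points of $\Pi_p$ of weight $u$ form
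the segment $0 \le a_p \le \delta(u)$. We denote its endpoint
$a_p = 0$ by $z_p(u)$. By Propositions~\ref{prop:K}
and~\ref{prop:plat}, we have $0 \in \Pi$ with
\begin{equation}\label{eq:zero}
  \delta(0) = \delta_0, \qquad
  o_D(0) = m_D \text{ for } D \in \Dm_\hor, \qquad
  o_D(0) = 1 - \frac{h_D}{\mu_p} \text{ for } D \in \Dm_p .
\end{equation}

We say that a $\Q$-divisor \emph{avoids} a closed $G$-orbit $Y$ if
none of its components contains $Y$.

\begin{lemma}\label{le:avoid}
  Let $Y$ be a closed $G$-orbit.
  \begin{enumerate}
  \item For every $B$-stable Cartier divisor $\Delta$ there is
    $f \in \Gamma$ such that $\Delta - \Div f$ avoids $Y$.
  \item Any finitely many $D \in \Dm$ not containing $Y$ are
    components of some $\Delta \in \Am$ which avoids $Y$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The sections of a very ample $G$-linearized sheaf which vanish on
  $Y$ form a proper submodule, and a complement contains a
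  $B$-eigenvector. Hence every very ample class contains an effective
  $B$-stable divisor avoiding $Y$. For (1), write the class of
  $\Delta$ as a difference of very ample classes. For (2), use the
  class $-mK_X - c \sum D$, where $c \sum D$ is Cartier and $m \gg 0$.
\end{proof}

As $X$ is $\Q$-factorial, for every $D \in \Dm$ containing $Y$ there
is a \emph{local equation} $g_D \in \Gamma_\Q$, by which we mean that
$\Div g_D - D$ avoids $Y$. We denote its image in $\Mm_p$ by
$\bar g_D$.

\begin{definition}
  A vertex of $\Pi_p$ is called \emph{supported} if it is the unique
  minimizer of some $v \in \Vm_p$ with $h(v) > 0$. A vertex of $\Pi$
  is called \emph{supported} if it is the unique minimizer of some
  $v \in \Vm$. We say that a closed $G$-orbit $Y$ \emph{belongs to}
  $z \in \Pi_p$ if every $\Delta \in \Am$ avoiding $Y$ is mapped
  to~$z$.
\end{definition}

A supported vertex of $\Pi_p$ of weight $u$ is equal to $z_p(u)$. By
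Lemma~\ref{le:solid} and a small general perturbation, every element
of $\Vm_p$ (resp.~$\Vm$) attains its minimum at a supported vertex of
$\Pi_p$ (resp.~$\Pi$).

\begin{lemma}\label{le:orbit}
  For every supported vertex $z \in \Pi_p$ there is a closed $G$-orbit
  belonging to it.
\end{lemma}
\begin{proof}
  Let $v$ be as in the definition and $c = v(z)$. Consider the
  subalgebra $A = \bigoplus_{m \ge 0} H^0(X, \Om_X(m\Delta_X))$ of
  $\Rm$. An eigensection $f \in A_m$ with $m > 0$, regarded as a
  rational function, satisfies $v(f) \ge mc$, with equality if and
  only if $\Delta_X + \frac{1}{m} \Div f$ is mapped to $z$.

  On a weight space of $A_m^U$, the function $v$ is $h(v) \ord_p$ up
  to a constant. Hence the elements with $v(f) > mc$ form, together
  with $0$, a subspace. Let $J \subseteq A$ be the $G$-submodule
  generated by all these subspaces. It contains no further
  eigensections, and it is an ideal because $v$ is nonnegative on
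  tails. It contains no power of an eigensection with $v(f) = mc$.
  Therefore its zero set in $X$ is nonempty, and any closed orbit in
  this set belongs to $z$.
\end{proof}

\begin{lemma}\label{le:local}
  Let $z \in \Pi_p$ be a supported vertex of weight $u$, and let $Y$
  belong to $z$. Let $k_\hor$ (resp.~$k_x$) be the number of elements
  of $\Dm_\hor$ (resp.~$\Dm_x$) containing $Y$.
  \begin{enumerate}
  \item The point $z$ lies in the image of $\Gamma$. For
    $D \in \Dm_\hor \cup \Dm_p$ the number $\ord_D(z) = o_D(u)$ is an
    integer, and it is zero if and only if $Y \subseteq D$.
  \item The cone spanned by $\Pi_p - z$ is generated by the $\bar g_D$
    with $Y \subseteq D$.
  \item If $\delta(u) > 0$, then $F_p$ is the only fiber containing
    $Y$, and the $\bar g_D$ are linearly independent.
  \item If $\delta(u) = 0$, then $Y$ belongs to $z_x(u)$ and lies in
    $F_x$ for every $x$, and
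    \[
      k_\hor + \sum_x (k_x - 1) \le r-1 .
    \]
    Moreover, $\sum_{D \in \Dm_x,\, Y \subseteq D} h_D \bar g_D$ is
    the same for all $x \ne p$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We first observe:
  \begin{equation}\label{eq:unit}
    \text{if $f \in \Gamma_\Q$ and $\Div f$ avoids $Y$, then the image
    of $f$ in $\Mm_p$ is zero.}
  \end{equation}
  Indeed, choose $\Delta \in \Am$ avoiding $Y$ and containing all
  components of $\Div f$. For small $c > 0$, the divisor
  $\Delta + c \Div f$ lies in $\Am$ and avoids $Y$, so it is mapped to
  $z$ as well.

  (1) Since $\Delta_X$ is Cartier, there is $f \in \Gamma$ such that
  $\Delta_X + \Div f$ avoids $Y$. By \eqref{eq:unit}, the image of $f$
  is $z$. The last claim follows from Lemma~\ref{le:avoid}(2).

  (2) By \eqref{eq:unit}, any $\Delta' \in \Am$ is mapped to
  $z + \sum_{D \supseteq Y} \ord_D(\Delta')\, \bar g_D$. Conversely,
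  $\Delta + c \Div g_D \in \Am$ for a suitable $\Delta$ avoiding $Y$
  and small $c > 0$.

  (3) By (1), $Y$ lies in $F_p$. An element of $\Am$ avoiding $Y$ has
  $a_x > 0$ for some $x$, so $F_x$ avoids $Y$. A function with divisor
  $F_p - F_x$ is then regular at the generic point of $Y$ and vanishes
  on $Y$. Hence no other fiber contains $Y$. The $\ord_D$ with
  $Y \subseteq D$ thus lie in $\Nm_p$, and they are dual to the
  $\bar g_D$.

  (4) Now $\Delta(u)$ is the only element of $\Am$ avoiding $Y$. By
  Lemma~\ref{le:avoid}(2), every $D \in \Dm$ with $o_D(u) = 0$
  contains $Y$. For $D \in \Dm_I$ containing $Y$, the divisor of $g_D$
  is supported on $\Dm_I$, because the remaining fibers are prime and
  contain $Y$. These $g_D$ are linearly independent, so
  $k_\hor + \sum_{x \in I} k_x \le r + |I| - 1$. The last claim
  follows from \eqref{eq:unit}, as a function with divisor $F_x - F_y$
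  has image zero in $\Mm_p$ for $x, y \ne p$.
\end{proof}

\begin{cor}\label{cor:count}
  In the situation of Lemma~\ref{le:local}, let $q \ne p$ and
  $k = k_\hor + k_p + k_q$. Then $k \le r+1$, and at most $2(r+1) - k$
  edges of $\Pi_p$ contain $z$.
\end{cor}
\begin{proof}
  If $\delta(u) > 0$, there are $k \le r+1$ edges. Let
  $\delta(u) = 0$ and $e = \sum_{x \ne p,q} (k_x - 1)$, so that
  $k + e \le r+1$. By Lemma~\ref{le:local}(4), the generators
  $\bar g_D$ coming from fibers $F_x$ with $x \ne p,q$ and $k_x = 1$
  are redundant. At most $k + 2e$ generators remain.
\end{proof}

\begin{lemma}\label{le:central}
  Let $u \in \Pi$ be a supported vertex, and let $k_p \ge 1$ be the
  number of $D \in \Dm_p$ with $o_D(u) = 0$. Then $z_p(u)$ is a
  supported vertex of $\Pi_p$ for every $p$, and all $o_D(u)$ are
  integers. If $\delta(u) > 0$, then $k_p = 1$ for all $p$. If
  $\delta(u) = 0$, then $\sum_p (k_p - 1) \le r-1$.
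\end{lemma}
\begin{proof}
  Let $u$ be the unique minimizer of $v \in \Vm$. Adding to $v$ a
  small element of $\Vm_p$ with $h > 0$, we see that $z_p(u)$ is
  supported, so Lemma~\ref{le:local} applies. If $\delta(u) > 0$, the
  points of weight $u$ form an edge of $\Pi_p$. Its direction is the
  image of a function with divisor $F_p - F_x$, which by
  \eqref{eq:unit} is
  $\sum_{D \in \Dm_p,\, Y \subseteq D} h_D \bar g_D$. By
  Lemma~\ref{le:local}(2) and (3), this sum has only one term.
\end{proof}

\section{Proof of Theorem~\ref{th:main}: one or two fibers}

We fix distinct points $p, q \in \Pb^1$ and treat two settings at
once.

In the first setting, $\Em$ is the set of $G$-stable elements of
$\Dm_\hor \cup \Dm_p$, and we put $\ell_E = \ord_E$ for $E \in \Em$.

In the second setting, we assume that every fiber $F_x$ with
$x \ne p, q$ is reduced, and we choose a component $D_x$ of each of
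them. We add to $\Em$ the $G$-stable elements $E \in \Dm_q$, for which
we put
\[
  \ell_E = \ord_E + h_E \sum_{x \ne p,q} \ord_{D_x} .
\]
This is an element of $\Nm_p$ with $h(\ell_E) = -h_E$.

In both settings, the $\ell_E$ are nonnegative affine functions on
$\Pi_p$. By Lemma~\ref{le:local}(1), they have integral values at
supported vertices. If $Y$ belongs to $z$ and $\ell_E(z) = 0$, then
every divisor occurring in $\ell_E$ contains $Y$, by
Lemma~\ref{le:avoid}(2).

\begin{lemma}\label{le:exist}
  Let $z \in \Pi_p$ be a supported vertex of weight $u$, and let
  $E \in \Em$ with $\ell_E(z) = 1$. If $E \in \Dm_q$, assume that $u$
  is not a supported vertex of $\Pi$. Then there is a supported vertex
  $z'$ adjacent to $z$ with $\ell_E(z') = 0$.
\end{lemma}
\begin{proof}
  The interior points of $\Vm_p$ with unique minimizer $z$ form a
  nonempty open set. Let $v$ be a general point of this set. We claim
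  that there is $c > 0$ such that $v_1 = v + c\,\ell_E$ lies in
  $\Vm_p$ and is not minimized at $z$.

  If $E \notin \Dm_q$, then $\ell_E \in \Vm_p$, and its minimum on
  $\Pi_p$ is $0$ because $E$ contains a closed orbit. So any large $c$
  will do. If $E \in \Dm_q$, we take $c = h(v)/h_E$. Then
  $v_1 \in \Vm$ by Proposition~\ref{prop:sum}. As $v \mapsto v_1$ is a
  linear projection onto $\Nm$, the form $v_1$ has a unique minimizer
  on $\Pi$, which by assumption is not $u$.

  Since $v$ is general, the segment from $v$ to $v_1$ passes from the
  normal cone of $z$ into the interior of the normal cone of an
  adjacent vertex $z'$. All points of the segment except possibly
  $v_1$ lie in the interior of $\Vm_p$, so $z'$ is supported. We have
  $\ell_E(z') < \ell_E(z)$, hence $\ell_E(z') = 0$.
\end{proof}

\begin{lemma}\label{le:unique}
  Let $z, z' \in \Pi_p$ be adjacent supported vertices, and let $Y$
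  belong to $z$. Then there is at most one $E \in \Em$ with
  $Y \not\subseteq E$ and $\ell_E(z') = 0$.
\end{lemma}
\begin{proof}
  Let $Y'$ belong to $z'$, and let the $g_D$ be local equations at
  $Y'$. Let $E$ be as in the statement, so that $\ell_E(z) > 0$. It
  suffices to show that $z - z'$ is a multiple of $\bar g_E$, because
  a second such divisor $E'$ would satisfy $\ell_{E'}(g_E) = 0$ and
  hence $\ell_{E'}(z) = 0$.

  By Lemma~\ref{le:local}(2), $z - z'$ is a positive multiple of some
  $\bar g_D$. We have $\ell_E(g_D) > 0$, so either $D = E$ and we are
  done, or $E \in \Dm_q$ and $D = D_x$ for some $x \ne p, q$. In the
  latter case, $Y'$ lies in every fiber.

  Assume that $D$ is not the only component of $F_x$ containing $Y'$.
  Then we can choose in every fiber $F_y$ a component $D'_y \ne D$
  containing $Y'$, with $D'_q = E$. The function
  $\sum_y \ord_{D'_y}/h_{D'_y}$ on $\Am$ depends only on the weight.
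  It vanishes at $z'$, and its linear part vanishes on $g_D$. Hence it
  vanishes at $z$. By Lemma~\ref{le:avoid}(2), this implies
  $Y \subseteq E$, a contradiction.

  So $D$ is the only such component. By Lemma~\ref{le:local}(4),
  $\bar g_D$ is a positive combination of the $\bar g_{D'}$ with
  $Y' \subseteq D' \in \Dm_q$. As $\bar g_D$ spans an extremal ray,
  the nonzero vector $\bar g_E$ lies on the same ray.
\end{proof}

Let $z$ be a supported vertex, $Y$ a closed orbit belonging to it, and
$k$ as in Corollary~\ref{cor:count}. A divisor $E \in \Em$ with
$Y \not\subseteq E$ has $\ell_E(z) \ge 1$. Whenever
Lemma~\ref{le:exist} applies, the two lemmas assign distinct edges at
$z$ to those with $\ell_E(z) = 1$. We obtain
\begin{equation}\label{eq:three}
  \sum_{E \in \Em} (2 - \ell_E(z)) \le 2k + (2(r+1) - k) \le 3(r+1).
\end{equation}
This always holds in the first setting. It holds in the second setting
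if the weight of $z$ is not a supported vertex of $\Pi$.

\begin{prop}\label{prop:one}
  We have $N_\hor + N_p \le 3(r+1)$, and the inequality is strict if
  $N_p \ge 1$.
\end{prop}
\begin{proof}
  We use the first setting. The function
  $v = \sum_{E \in \Em} \ell_E$ lies in $\Vm_p$, so it is minimized at
  a supported vertex $z$. By \eqref{eq:zero}, we have
  $v(z) \le v(z_p(0)) \le |\Em|$, and the last inequality is strict if
  $N_p \ge 1$. The claim follows from \eqref{eq:three}.
\end{proof}

\begin{prop}\label{prop:two}
  Assume that $N_p, N_q \ge 1$ and that all fibers other than $F_p$
  and $F_q$ are reduced. Then $N_\hor + N_p + N_q \le 4(r+1)$.
\end{prop}
\begin{proof}
  Let $H_p$ (resp.~$H_q$) be the sum of the $h_E$ over the $G$-stable
  components of $F_p$ (resp.~$F_q$). We may assume $H_p \ge H_q$, and
  we use the second setting. By Proposition~\ref{prop:sum}, we have
  \[
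    \frac{H_q}{H_p} \sum_{E \in \Em \cap \Dm_p} \ell_E
    + \sum_{E \in \Em \cap \Dm_q} \ell_E \in \Vm .
  \]
  Hence $v = \sum_{E \in \Em} \ell_E$ lies in $\Vm_p$ and is minimized
  at a supported vertex $z$, of weight $u$ say. By \eqref{eq:zero},
  the divisor $\Delta(0) + F_p/\mu_p + F_q/\mu_q$ lies in $\Am$, and
  every $\ell_E$ has value $1$ on it. Thus $v(z) \le |\Em|$, and it
  suffices to show
  \[
    \sum_{E \in \Em} (2 - \ell_E(z)) \le 4(r+1).
  \]
  By \eqref{eq:three}, we may assume that $u$ is a supported vertex of
  $\Pi$, so that Lemma~\ref{le:central} applies. For
  $E \in \Em \cap \Dm_q$ we have
  $\ell_E(z) \ge o_E(u) + h_E \delta(u)$.

  If $\delta(u) > 0$, these values are at least $1$, and with at most
  one exception they are at least $2$. Applying \eqref{eq:three} in
  the first setting to the other elements of $\Em$, we obtain the
  bound $3(r+1) + 1$.

  If $\delta(u) = 0$, the same closed orbit $Y$ belongs to the
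  supported vertices $z_p(u)$ and $z_q(u)$. We apply
  Lemmas~\ref{le:exist} and~\ref{le:unique} in the first setting to
  both of them. By Corollary~\ref{cor:count}, at most $2(2(r+1)-k)$
  elements of $\Em$ have $o_E(u) = 1$, and at most $k$ have
  $o_E(u) = 0$. This gives the bound $4(r+1)$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}: all fibers}

By Corollary~\ref{cor:rho}, Theorem~\ref{th:main} is a consequence of
the following result.

\begin{prop}
  We have
  \[
    N_\hor + \sum_{p \in \Pb^1} (N_p + \eps - 1) + 1 - r
    \le 4(r+1) + 4\eps .
  \]
\end{prop}
\begin{proof}
  If $r = 0$, there is no active root, and $Z$ is an open subset of
  $\Pb^1$. Hence $\eps = 0$, $N_\hor = 0$, and $N_p = 1$ for all $p$,
  so the claim holds. We now assume $r \ge 1$.

  Choose distinct points $p_1, p_2$ such that $N_i := N_{p_i}$ satisfy
  $N_1 \ge N_2 \ge N_p$ for all other $p$. If $N_2 = 0$, then
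  $\eps = 1$, the sum equals $N_1$, and the claim follows from
  Proposition~\ref{prop:one}. So let $N_2 \ge 1$.

  Let $\Cm_p \subseteq \Dm_p$ consist of the $G$-stable components of
  $F_p$ and, if $\eps = 1$ and $p \ne p_1, p_2$, of the component
  moved by $\alpha_0$. We set $n_p = |\Cm_p| \ge 1$ and
  $M = N_2 + \eps$. Then $n_p \le M$ for $p \ne p_1$. We define
  \[
    v_p = \frac{1}{H_p} \sum_{D \in \Cm_p} \ord_D, \qquad
    H_p = \sum_{D \in \Cm_p} h_D \ge n_p .
  \]

  Let $u \in \Pi$ be a supported vertex, to be specified below. Let
  $j_p$ be the number of $D \in \Cm_p$ with $o_D(u) = 0$, and set
  $y_p = 1 - j_p/n_p \in [0,1]$. Lemma~\ref{le:central} yields
  $\sum_p (j_p - 1) \le r-1$, hence
  \[
    \sum_p (N_p + \eps - 1) = 2\eps + \sum_p (n_p - 1)
    \le 2\eps + \sum_p n_p y_p + r - 1 .
  \]
  It therefore suffices to find $u$ with
  \begin{equation}\label{eq:goal}
    N_\hor + \sum_p n_p y_p \le 4(r+1) + 2\eps .
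  \end{equation}
  Set $\Delta' = \Delta_X - 2F_\infty$. By Proposition~\ref{prop:K},
  we have $v_p(\Delta') = n_p/H_p - 1$. As the $o_D(u)$ are integers,
  we obtain
  \begin{equation}\label{eq:term}
    v_p(\Delta(u) - \Delta') \ge 1 - j_p/H_p \ge y_p .
  \end{equation}

  \emph{Case 1: all fibers other than $F_{p_1}$ and $F_{p_2}$ are
  reduced.} Since $v_{p_i} \in \Vm_{p_i}$ for $i = 1,2$,
  Proposition~\ref{prop:sum} shows $v = \sum_p v_p \in \Vm$. Let $u$
  be a supported vertex minimizing $v$. As $0 \in \Pi$, we have
  \begin{equation}\label{eq:min}
    v(\Delta(u)) + \delta(u) \le v(\Delta_X) = v(\Delta') + 2 .
  \end{equation}
  With \eqref{eq:term} this gives $\sum_p y_p \le 2$, hence
  \[
    \sum_p n_p y_p \le \max(N_1, M) + M \le N_1 + N_2 + 2\eps .
  \]
  Now \eqref{eq:goal} follows from Proposition~\ref{prop:two}.

  \emph{Case 2: a third fiber $F_{p_3}$ has a component $D^*$ of
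  multiplicity $\mu \ge 2$.} We set
  $\theta = n_{p_3}/M \in [0,1]$ and
  \[
    v = \sum_{p \ne p_3} v_p + \theta\, v_{p_3}
    + \frac{1-\theta}{\mu} \ord_{D^*} .
  \]
  Again we have $v \in \Vm$, and \eqref{eq:min} holds at a supported
  vertex $u$ minimizing $v$. Since
  $\ord_{D^*}(\Delta(u) - \Delta') \ge \mu - 1 \ge \mu/2$, we obtain
  \begin{equation}\label{eq:third}
    \sum_{p \ne p_3} y_p + \theta\, y_{p_3}
    \le 2 - \frac{1-\theta}{2} = 1 + \frac{1+\theta}{2} .
  \end{equation}
  We use this inequality twice. Multiplying it by $M$, we get
  \[
    \sum_p n_p y_p \le \max(N_1, M) + M\,\frac{1+\theta}{2}
    \le N_1 + N_2\,\frac{1+\theta}{2} + 2\eps .
  \]
  Keeping only the terms for $p_1, p_2, p_3$ in \eqref{eq:third} and
  using Lemma~\ref{le:central}, we get
  \[
    \frac{1+\theta}{2}
    \le \frac{j_{p_1}}{N_1} + \frac{j_{p_2}}{N_2} + \frac{j_{p_3}}{M}
    \le \frac{r+2}{N_2} .
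  \]
  Therefore $\sum_p n_p y_p \le N_1 + r + 2 + 2\eps$. By
  Proposition~\ref{prop:one}, we have $N_\hor + N_1 \le 3r+2$, and
  \eqref{eq:goal} follows.
\end{proof}

\end{document}
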